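\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\frC}{\mathfrak{C}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\VMO}{\operatorname{VMO}}
\newcommand{\TBMO}{\operatorname{TBMO}}
\newcommand{\TVMO}{\operatorname{TVMO}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}
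\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Commutators with arbitrary weights]{Off-diagonal boundedness and compactness of commutators with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p<q<\infty$, let $b:\R^d\to\C$ be locally integrable, and let $\mu,\lambda$ be arbitrary weights. If $T$ is the vector of Riesz transforms, or a Calder\'on--Zygmund operator whose kernel has size comparable to $\abs{x-y}^{-d}$, we prove that
\[
\Norm{[b,T]}{L^p_\mu\to L^q_\lambda}\sim\sup_Q\Big\|1_{\Gamma(Q)}(x,y)\frac{\lambda(x)}{\mu(y)}\frac{b(x)-b(y)}{\abs{x-y}^d}\Big\|_{L^q_x(L^{p'}_y)},
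\]
where $\Gamma(Q)$ consists of the pairs with one point in the cube $Q$ and the other outside $3Q$. The constants do not depend on the weights. Compactness is characterized by the corresponding vanishing condition, and the essential norm is determined up to constants. Analogous results hold for a single Riesz transform, for iterated commutators, and, when the weights are doubling, for all two-sided non-degenerate kernels. For $p<q$ this removes the Muckenhoupt hypotheses from the fractional Bloom theorem of Hyt\"onen, Oikari and Sinko, which we recover as a special case. For $p=q$ the estimate fails, already when $\mu=1$ and $\lambda^q\in A_\infty$.
\end{abstract}

\maketitle

\section{Introduction and background}

\subsection{Commutators in the Bloom setting}
The mapping properties of the commutator $[b,T]f=bTf-T(bf)$ of a singular integral are governed by the oscillation of $b$. Boundedness on $L^p$ corresponds to $\BMO$ \cite{CRW}, and compactness to vanishing mean oscillation \cite{Uch}. Boundedness from $L^p$ to $L^q$ corresponds to H\"older continuity when $p<q$ \cite{Jan}, and to integrability modulo constants when $p>q$ \cite{Hyt}. We work with the following operators.

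\begin{defn}
A Calder\'on--Zygmund operator (CZO) is a bounded linear operator $T$ on $L^2(\R^d)$ such that $Tf(x)=\int K(x,y)f(y)\ud y$ for almost every $x$ outside the support of a compactly supported $f$. Here $\abs{K(x,y)}\lesssim\abs{x-y}^{-d}$ and
\[
\abs{K(x',y)-K(x,y)}+\abs{K(y,x')-K(y,x)}\le\omega\Big(\frac{\abs{x-x'}}{\abs{x-y}}\Big)\abs{x-y}^{-d}
\]
for $\abs{x-x'}\le\frac12\abs{x-y}$, with $\omega$ increasing, subadditive and $\int_0^1\omega(t)\ud t/t<\infty$.

Following \cite{Hyt}, we call $K$ \emph{non-degenerate} if to every $y\in\R^d$ and $r>0$ there corresponds an $x$ with $\abs{x-y}\ge r$ and $\abs{K(x,y)}\gtrsim r^{-d}$. We write $K^t(x,y)=K(y,x)$.
\end{defn}

In this paper a \emph{weight} is any measurable function $\R^d\to(0,\infty)$, and $\Norm{f}{L^p_\mu}=\Norm{f\mu}{L^p}$. The two-weight theory of commutators goes back to Bloom \cite{Blo}. For Muckenhoupt weights and $p=q$, boundedness was characterized in increasing generality in \cite{HLW,LOR1,Hyt}, and compactness by Lacey and Li \cite{LacLi}. Hyt\"onen, Oikari and Sinko then treated the range $p\le q$.

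\begin{thm}[\cite{HOS}]\label{thm:HOS}
Let $1<p\le q<\infty$, $\mu^p\in A_p$ and $\lambda^q\in A_q$. Put $\alpha/d=1/p-1/q$, $\nu=(\mu/\lambda)^{1/(1+\alpha/d)}$ and
\[
\calO_\nu^\alpha(b;Q)=\nu(Q)^{-1-\alpha/d}\int_Q\abs{b-\ave{b}_Q}.
\]
If $T$ is a non-degenerate CZO and $b\in L^1_{\loc}(\R^d;\C)$, then
\[
\Norm{[b,T]}{L^p_\mu\to L^q_\lambda}\sim\Norm{b}{\BMO_\nu^\alpha}:=\sup_Q\calO_\nu^\alpha(b;Q).
\]
The commutator is compact exactly when $b\in\VMO_\nu^\alpha$, that is, when $b\in\BMO_\nu^\alpha$ and $\calO_\nu^\alpha(b;Q)$ tends to zero on small, large and distant cubes.
\end{thm}

The range $q<p$ has since been completed by H\"anninen, Lorist and Sinko \cite{HLS} for boundedness, and by H\"anninen and Oikari \cite{HO} for compactness. There are also versions for spaces of homogeneous type \cite{GLS} and for rough kernels \cite{LS}. For $p=q$, Li, Liang, Shen and Wick \cite{LLSW} allow matrix weights and estimate the essential norm, and Li and Li \cite{LiLi} obtain the lower bound for iterated commutators with a complex symbol. All these characterizations keep the hypotheses $\mu^p\in A_p$ and $\lambda^q\in A_q$, or their natural analogues.

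\subsection{General weights}
Outside the Muckenhoupt classes, the results known to us leave a gap between necessity and sufficiency. The closest is due to Isralowitz, Pott and Treil \cite{IPT}. For $p=q$ and general weights, they show that a mixed-norm bound for $\lambda(x)(b(x)-b(y))/\mu(y)$ on the sets $Q\times Q$ is necessary for the Riesz commutators to be bounded, and that an Orlicz bump of this bound is sufficient. Other bump conditions for boundedness and compactness are found in \cite{LOR2,CMT,MMW}.

We show that for $p<q$ there is an exact characterization, with no bump and no hypothesis on the weights. The condition is a mixed norm as in \cite{IPT}, but it has tails. Conditions with tails were used for fractional integrals with $p<q$ by Gabidzashvili and Kokilashvili \cite{GK}, and for other positive kernels by Genebashvili, Gogatishvili and Kokilashvili \cite{GGK}. The kernel of a commutator has no sign, and for a rough symbol its modulus has no regularity or monotonicity, so we need a different argument.

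There are two main steps. First, when $p<q$, the norm of an integral operator is controlled by its blocks between a cube and the complement of the tripled cube (Lemma \ref{lem:loc}). This is a geometric relative of the Christ--Kiselev lemma \cite{CK}, from which we borrow the idea of splitting space according to the mass of the test function. Second, on such a block the kernel of the commutator is a small relative perturbation of a kernel of bounded rank, and for these the operator norm is comparable to the mixed norm (Lemma \ref{lem:rank}). Freezing the kernel and absorbing the error is familiar from \cite{Hyt,LiLi}. Using the rank makes the absorption independent of the weights. No sparse domination is needed.

\section{Main definitions and results}

For a cube $Q$ and a measurable function $\kappa$ on $\R^d\times\R^d$, set
\begin{gather*}
\Gamma(Q)=\big((3Q)^c\times Q\big)\cup\big(Q\times(3Q)^c\big),\\
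\Norm{\kappa}{q,p'}=\Big(\int\Big(\int\abs{\kappa(x,y)}^{p'}\ud y\Big)^{q/p'}\ud x\Big)^{1/q},\qquad
\calO_\kappa(Q)=\Norm{\kappa1_{\Gamma(Q)}}{q,p'}.
\end{gather*}
Let $\calQ_R$ be the family of cubes with $R^{-1}\le\ell(Q)\le R$ and $\dist(Q,0)\le R$. For a non-negative function $\phi$ of cubes we write
\[
\limsup_Q\phi(Q)=\lim_{R\to\infty}\sup_{Q\notin\calQ_R}\phi(Q).
\]

\begin{defn}
The \emph{oscillation with tails} of $b$ on $Q$ is
\[
\calO(b;Q)=\Big\|1_{\Gamma(Q)}(x,y)\frac{\lambda(x)}{\mu(y)}\frac{b(x)-b(y)}{\abs{x-y}^d}\Big\|_{q,p'}.
\]
We write $b\in\TBMO^{p,q}_{\mu,\lambda}$ if $\Norm{b}{\TBMO^{p,q}_{\mu,\lambda}}:=\sup_Q\calO(b;Q)$ is finite, and $b\in\TVMO^{p,q}_{\mu,\lambda}$ if in addition $\limsup_Q\calO(b;Q)=0$.
\end{defn}

Norms of commutators are computed on the dense subspace $L^\infty_c\cap L^p_\mu$ of $L^p_\mu$. The class of compact operators is denoted by $\calK$, and $\Norm{\cdot}{\ess}$ is the distance to $\calK(L^p_\mu,L^q_\lambda)$.

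\begin{thm}\label{thm:main}
Let $1<p<q<\infty$, let $\mu,\lambda$ be weights, let $T$ be a CZO and let $b\in L^1_{\loc}(\R^d;\C)$. Then
\[
\Norm{[b,T]}{L^p_\mu\to L^q_\lambda}\lesssim\Norm{b}{\TBMO^{p,q}_{\mu,\lambda}},
\]
with a constant independent of the weights, and $[b,T]$ is compact if $b\in\TVMO^{p,q}_{\mu,\lambda}$. Suppose moreover that one of the following holds:
\begin{enumerate}[\upshape(A)]
\item $\abs{K(x,y)}\gtrsim\abs{x-y}^{-d}$ for all $x\ne y$, and the weights are arbitrary;
\item $K$ and $K^t$ are non-degenerate, and $\mu^{-p'}$ and $\lambda^q$ are doubling;
\item $K$ is non-degenerate, $\mu^p\in A_p$, and $\lambda^q$ is doubling.
\end{enumerate}
Then
\begin{equation}\label{eq:main1}
\Norm{[b,T]}{L^p_\mu\to L^q_\lambda}\sim\Norm{b}{\TBMO^{p,q}_{\mu,\lambda}}.
\end{equation}
If these quantities are finite, then $\Norm{[b,T]}{\ess}\sim\limsup_Q\calO(b;Q)$. In particular,
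\begin{equation}\label{eq:main2}
[b,T]\in\calK(L^p_\mu,L^q_\lambda)\quad\text{iff}\quad b\in\TVMO^{p,q}_{\mu,\lambda}.
\end{equation}
These conclusions also hold, for arbitrary weights, when $T=(\calR_1,\dots,\calR_d)$ is the vector of Riesz transforms. There, and in case {\upshape(A)}, all constants are independent of the weights.
\end{thm}

Case (A) includes the Hilbert and Beurling transforms and the Cauchy integral on a Lipschitz graph. In case (B), the hypothesis on $K^t$ is automatic for kernels of convolution type and for antisymmetric kernels.

For arbitrary weights and a kernel with zeros, we use a condition that involves the kernel. It costs nothing to treat iterated commutators at the same time.

\begin{defn}
A function $D(x,y)$ has \emph{rank at most $r$} if it is a sum of $r$ products $u_i(x)v_i(y)$ of measurable functions. A kernel is \emph{factorable} if $K=DL$, where $D$ has finite rank and $L$ has the following property: for every $\eps>0$ there is a $\delta>0$ such that
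\[
\abs{L(x',y')-L(x,y)}\le\eps\abs{L(x,y)}\quad\text{whenever}\quad\abs{x-x'}+\abs{y-y'}\le\delta\abs{x-y}.
\]
\end{defn}

The kernels in (A) are factorable with $D=1$. Every Riesz transform, of any order $n$, is factorable with $D$ a polynomial and $L=\abs{x-y}^{-d-n}$. So are the Calder\'on commutators.

\begin{thm}\label{thm:second}
Let $1<p<q<\infty$, let $\mu,\lambda$ be arbitrary weights, let $T$ be a CZO and let $b_1,\dots,b_m\in L^m_{\loc}(\R^d;\C)$. Put
\[
\calC=[b_m,\dots,[b_1,T]\dots],\qquad k(x,y)=\frac{\lambda(x)}{\mu(y)}K(x,y)\prod_{i=1}^m(b_i(x)-b_i(y)).
\]
The following hold with constants independent of the weights and the symbols.
\begin{enumerate}[\upshape(a)]
\item We have $\Norm{\calC}{L^p_\mu\to L^q_\lambda}\sim\sup_Q\calN(Q)$, where
\[
\calN(Q)=\Norm{1_{(3Q)^c}\calC1_Q}{L^p_\mu\to L^q_\lambda}+\Norm{1_Q\calC1_{(3Q)^c}}{L^p_\mu\to L^q_\lambda}.
\]
\item If $K$ is factorable, then
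\[
\Norm{\calC}{L^p_\mu\to L^q_\lambda}\sim\sup_Q\calO_k(Q)\sim\Big\|f\mapsto\int\abs{k(\cdot,y)}f(y)\ud y\Big\|_{L^p\to L^q}.
\]
If these are finite, then $\Norm{\calC}{\ess}\sim\limsup_Q\calO_k(Q)$.
\end{enumerate}
\end{thm}

Thus, for factorable kernels and $p<q$, the cancellation of $K$ plays no role in the two-weight inequality. For a general kernel and arbitrary weights, our only two-sided estimate is the less explicit (a).

The restriction $p<q$ is essential. In Appendix \ref{sec:app} we show that the upper bound of Theorem \ref{thm:main} fails for $p=q=2$, in an example that satisfies (A), (B) and (C) simultaneously.

\subsection{Interpretation in the Bloom setting}
Let $x_Q$ be the centre of $Q$ and put $\Phi_Q(x)=(\ell(Q)+\abs{x-x_Q})^{-d}$. In case (C), the symbol needs to be tested only locally, and the tail falls on the weight $\lambda$ alone.

\begin{cor}\label{cor:bloom}
In case {\upshape(C)}, the conclusions of Theorem \ref{thm:main} remain true when $\calO(b;Q)$ is replaced by
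\[
\beta(Q)=\Norm{\lambda\Phi_Q}{L^q}\,\Norm{(b-\ave{b}_Q)1_Q/\mu}{L^{p'}}.
\]
If also $\lambda^q\in A_q$, it can be replaced by $\calO_\nu^\alpha(b;Q)$.
\end{cor}

The second assertion is Theorem \ref{thm:HOS} for $p<q$, together with an estimate of the essential norm. Here we use the fact, noted in \cite[Section 2]{HOS}, that $\VMO_\nu^\alpha$ is defined within $\BMO_\nu^\alpha$ by $\limsup_Q\calO_\nu^\alpha(b;Q)=0$.

\begin{rem}
Once $\lambda^q\notin A_q$, the space $\BMO_\nu^\alpha$ need not give the right answer. Take $\mu=1$, $\lambda=(1+\abs{x})^{d/q'}$ and $0<\alpha\le1$. If $b\in C_c^\infty$ and $Q$ meets its support, then $\nu(Q)\gtrsim_b\min(\abs{Q},1)$ and $\int_Q\abs{b-\ave{b}_Q}\lesssim_b\min(\ell(Q)\abs{Q},1)$. Hence $C_c^\infty\subset\BMO_\nu^\alpha$. On the other hand, $\lambda^q$ is doubling and $\Norm{\lambda\Phi_Q}{L^q}=\infty$. By Corollary \ref{cor:bloom}, only constant symbols give bounded commutators with a non-degenerate CZO.
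\end{rem}

\subsection{Notation}
\begin{itemize}
\item Cubes are half-open with sides parallel to the axes. The standard dyadic grid is $\scrD$, and $\scrD_j(Q)$ is the partition of $Q$ into $2^{jd}$ congruent cubes. We write $\ave{b}_Q=\abs{Q}^{-1}\int_Qb$, $u(E)=\int_Eu$, $\ave{f,g}=\int fg$ and $0\cdot\infty=0$.
\item We put $\sigma=\mu^{-p'}$ and $w=\lambda^q$, and abbreviate $\Norm{h}{\sigma}=\Norm{h/\mu}{L^{p'}}$ and $\Norm{h}{w}=\Norm{h\lambda}{L^q}$.
\item The integral operator with kernel $\kappa$ is $T_\kappa$, and $\Norm{\kappa}{\op}=\Norm{T_\kappa}{L^p\to L^q}$. H\"older's inequality gives $\Norm{\kappa}{\op}\le\Norm{\kappa}{q,p'}$. A kernel is \emph{elementary} if it is bounded and has bounded support.
\item A locally integrable weight $u$ is doubling if $u(2Q)\lesssim u(Q)$. It is then also reverse doubling: for some $\eps>0$, we have $u(P)\lesssim(\ell(P)/\ell(Q))^\eps u(Q)$ for all cubes $P\subset Q$. The value of $\eps$ may change from line to line.
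\item Implicit constants may depend on $d,p,q,m$ and $T$. They depend on the weights only through doubling and Muckenhoupt constants, and only where these are assumed finite.
\end{itemize}

\section{On the kernel of the commutator}

In this section and the next two, $1<p<q<\infty$, and $\calC$, $k$, $\calN$ are as in Theorem \ref{thm:second}. When a single symbol $b$ appears, it is understood that $m=1$ and $b_1=b$. We move the weights into the operator by setting $Uf=\lambda\,\calC(f/\mu)$, so that $\Norm{U}{L^p\to L^q}=\Norm{\calC}{L^p_\mu\to L^q_\lambda}$.

Recall that a CZO is of weak type $(1,1)$, and that its off-support representation extends to compactly supported integrable functions. Expanding the commutator, we see that $Uf$ is defined almost everywhere when $f/\mu\in L^\infty_c$, and that $Uf=T_kf$ almost everywhere off the support of $f$. Consequently,
\begin{equation}\label{eq:trivial}
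\calN(Q)\le2\min\big\{\Norm{U}{L^p\to L^q},\ \Norm{\abs{k}}{\op},\ \calO_k(Q)\big\}.
\end{equation}

By Lusin's theorem, we can fix compact sets $G_1\subset G_2\subset\cdots$ that cover almost all of $\R^d$, avoid the boundaries of all dyadic cubes, and are such that $b_1,\dots,b_m,\mu,\lambda$ have continuous restrictions to each $G_n$. In particular $b_i$, $\mu^{\pm1}$ and $\lambda^{\pm1}$ are bounded on $G_n$. The off-support representation gives the following fact:
\begin{equation}\label{eq:block}
\begin{gathered}
\text{if $E,F\subset G_n$ and $E\times F$ lies in $(3Q)^c\times Q$ or in $Q\times(3Q)^c$,}\\
\text{then $k1_{E\times F}$ is elementary and $\Norm{k1_{E\times F}}{\op}\le\calN(Q)$.}
\end{gathered}
\end{equation}

Our first lemma says that a commutator, unlike $T$ itself, is determined by its kernel. Let $\chi_j(x,y)=1$ if $x$ and $y$ lie in different dyadic cubes of side length $2^{-j}$, and $\chi_j(x,y)=0$ otherwise.

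\begin{lem}\label{lem:rep}
The kernels $k_{n,j}=k\chi_j1_{G_n\times G_n}$ are elementary. If $f,g$ are bounded and vanish outside $G_n$, then
\[
\ave{Uf,g}=\lim_{j\to\infty}\ave{T_{k_{n,j}}f,g}.
\]
\end{lem}

\begin{proof}
Let $P$ run over the finitely many dyadic cubes of side length $2^{-j}$ that meet $G_n$. The sets $P\cap G_n$ are compact and disjoint, hence at positive distances from each other. So $k_{n,j}$ is elementary, and the off-support representation gives
\[
\ave{Uf,g}-\ave{T_{k_{n,j}}f,g}=\sum_P\ave{\calC(1_Pf/\mu),1_Pg\lambda}.
\]
Write $\calC=[b_m-c_P,\calC']$, where $\calC'$ is the commutator of order $m-1$ and $c_P$ is a value of $b_m$ on $P\cap G_n$. The operator $1_{G_n}\calC'1_{G_n}$ is bounded on $L^2$. By the Cauchy--Schwarz inequality, the sum is at most
\[
2\max_P\sup_{P\cap G_n}\abs{b_m-c_P}\;\Norm{1_{G_n}\calC'1_{G_n}}{L^2\to L^2}\Norm{f/\mu}{L^2}\Norm{g\lambda}{L^2}
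\]
in modulus. This tends to zero because $b_m$ is uniformly continuous on $G_n$.
\end{proof}

For $x\notin3Q$ and $y\in Q$ we have $\abs{x-y}^{-d}\sim\Phi_Q(x)$. The triangle inequality therefore gives, for any constants $c$ and $c'$,
\begin{equation}\label{eq:I}
\calO(b;Q)\lesssim\calI_{w,\sigma}(Q,c)+\calI_{\sigma,w}(Q,c'),
\end{equation}
where
\[
\calI_{w,\sigma}(Q,c)=\Norm{(b-c)\Phi_Q}{w}\Norm{1_Q}{\sigma}+\Norm{\Phi_Q}{w}\Norm{(b-c)1_Q}{\sigma},
\]
and $\calI_{\sigma,w}$ is obtained by interchanging the two norms. This holds for all $p,q\in(1,\infty)$.

To handle the norm and the essential norm together, we use the following relation between non-negative functions of cubes. We write $\phi\preceq\psi$ if $\sup\phi\lesssim\sup\psi$ and if, whenever $\psi$ is bounded, also $\limsup_Q\phi\lesssim\limsup_Q\psi$. This relation is transitive and is preserved by finite sums on the left.

\begin{lem}\label{lem:prec}
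Suppose that, for some $\eps>0$ and all $Q$,
\[
\phi(Q)\lesssim\sum_{j\ge0}2^{-\eps j}\sup\big\{\psi(P):P\subset2^jQ,\ \ell(P)\ge2^{-j}\ell(Q)\big\}.
\]
Then $\phi\preceq\psi$.
\end{lem}

\begin{proof}
The claim about suprema is clear. If a cube $P$ in the $j$th term belongs to $\calQ_R$, then $Q\in\calQ_{R'}$ for some $R'=R'(R,j,d)$. Thus the $j$th supremum has upper limit at most $\limsup_Q\psi$. If $\psi$ is bounded, the series converges uniformly in $Q$, and the claim follows.
\end{proof}

\section{Boundedness}

\subsection{Lower bound}
All our lower bounds come from the next lemma.

\begin{lem}\label{lem:rank}
Let $E\times F$ be contained in $(3Q)^c\times Q$ or in $Q\times(3Q)^c$. Suppose that some $k_0$ of rank at most $r$ satisfies $\abs{k-k_0}\le\abs{k_0}/(2r)$ on $E\times F$. Then
\[
\Norm{k1_{E\times F}}{q,p'}\le3r\,\calN(Q).
\]
\end{lem}

\begin{proof}
By monotone convergence we may assume that $E,F\subset G_n$. Put $\kappa=k1_{E\times F}$ and $\kappa_0=k_01_{E\times F}$. Both are elementary, by \eqref{eq:block} and $\abs{\kappa_0}\le2\abs{\kappa}$.

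The functions $\kappa_0(x,\cdot)$ span a subspace of $L^{p'}$ of dimension at most $r$. By Auerbach's lemma, it has a basis of unit vectors $e_i$ whose coordinate functionals have norm one. By the Hahn--Banach theorem, these functionals are represented by unit vectors $f_i\in L^p$. Thus $\kappa_0(x,\cdot)=\sum_iT_{\kappa_0}f_i(x)\,e_i$, and so
\[
\Norm{\kappa_0}{q,p'}\le\sum_i\Norm{T_{\kappa_0}f_i}{L^q}\le r\Norm{\kappa_0}{\op}.
\]
Using \eqref{eq:block} we continue with
\[
r\Norm{\kappa_0}{\op}\le r\Norm{\kappa}{\op}+r\Norm{\kappa-\kappa_0}{q,p'}\le r\calN(Q)+\tfrac12\Norm{\kappa_0}{q,p'}.
\]
The last term is finite and can be absorbed. It remains to note that $\abs{\kappa}\le\frac32\abs{\kappa_0}$.
\end{proof}

\begin{prop}\label{prop:fact}
If $K$ is factorable, then $\calO_k(Q)\lesssim\calN(Q)$ for all cubes $Q$ and all weights.
\end{prop}

\begin{proof}
We have $k=D_1L$, where $D_1$ has rank at most some $r$ that depends only on $m$ and the rank of $D$. Let $\delta$ correspond to $\eps=1/(2r)$ in the definition of factorability. Split $Q$ into boundedly many congruent cubes $S$ of diameter at most $\delta\ell(Q)$. Lemma \ref{lem:rank} applies on $(3Q)^c\times S$ with $k_0=D_1(x,y)L(x,x_S)$, and on $S\times(3Q)^c$ with $k_0=D_1(x,y)L(x_S,y)$. These sets cover $\Gamma(Q)$.
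\end{proof}

We turn to kernels that are merely non-degenerate. Now only a part of each annulus around $Q$ is available, and doubling makes up for the rest.

\begin{lem}\label{lem:nondeg}
Let $K$ be non-degenerate and let $\sigma,w$ be doubling. There is an integer $j_0\ge0$ with the following property. If $\calN(Q)<\infty$, there are a constant $c$ and cubes $S_j\subset P_j:=2^{j+j_0}Q$, $j\ge0$, with $\ell(S_j)=2^j\ell(Q)$, such that
\begin{equation}\label{eq:nondeg}
\Big(\sum_{j\ge0}\frac{\Norm{(b-c)1_{S_j}}{w}^q}{\abs{P_j}^q}\Big)^{1/q}\Norm{1_Q}{\sigma}+\Norm{\Phi_Q}{w}\Norm{(b-c)1_Q}{\sigma}\lesssim\calN(Q).
\end{equation}
If instead $K^t$ is non-degenerate, the same holds with $(w,q)$ and $(\sigma,p')$ interchanged.
\end{lem}

\begin{proof}
Let $A$ be large and $r_j=A2^j\ell(Q)$. Choose $x_j$ with $\abs{x_j-x_Q}\ge r_j$ and $\abs{K(x_j,x_Q)}\gtrsim r_j^{-d}$. The size estimate forces $\abs{x_j-x_Q}\lesssim r_j$. Let $S_j$ be the cube with centre $x_j$ and side length $2^j\ell(Q)$. For $x\in S_j$ and $y\in Q$, the smoothness estimate gives
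\[
\abs{K(x,y)-K(x_j,x_Q)}\lesssim\omega(C_d/A)\,r_j^{-d},
\]
with constants independent of $A$. Fix $A$ so large that the left-hand side is at most $\frac1{10}\abs{K(x_j,x_Q)}$, that $S_j\cap3Q=\emptyset$, and that $\abs{x-x_Q}\sim r_j$ on $S_j$. Then the $S_j$ have bounded overlap, $S_j\subset P_j$ for a suitable $j_0$, and $\Phi_Q\sim\abs{P_j}^{-1}$ on $S_j$. With $E=\bigcup_jS_j$, we have on $E\times Q$
\[
\abs{K(x,y)-K(x,x_Q)}\le\tfrac14\abs{K(x,x_Q)},\qquad\abs{K(x,y)}\sim\Phi_Q(x).
\]
Lemma \ref{lem:rank}, with $r=2$ and $k_0=\lambda(x)(b(x)-b(y))K(x,x_Q)/\mu(y)$, now yields
\[
\Norm{\Delta\Phi_Q1_E}{w}\lesssim\calN(Q),\qquad\text{where}\quad\Delta(x)=\Norm{(b-b(x))1_Q}{\sigma}.
\]
In particular $\Norm{b1_Q}{\sigma}<\infty$. Let $c$ minimize $\Norm{(b-c)1_Q}{\sigma}$. For every $x$,
\[
\Norm{(b-c)1_Q}{\sigma}\le\Delta(x),\qquad\abs{b(x)-c}\,\Norm{1_Q}{\sigma}\le2\Delta(x).
\]
The second inequality and the bounded overlap give the bound for the first term of \eqref{eq:nondeg}. The first inequality gives the bound for the second term, since by doubling
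\[
\Norm{\Phi_Q}{w}^q\lesssim\sum_j\abs{P_j}^{-q}w(P_j)\lesssim\sum_j\abs{P_j}^{-q}w(S_j)\lesssim\Norm{\Phi_Q1_E}{w}^q.
\]

This proof, including that of Lemma \ref{lem:rank}, uses $\calN(Q)$ only through \eqref{eq:block}. That property passes to the transposed kernel acting from $L^{q'}$ to $L^{p'}$, which proves the last assertion.
\end{proof}

\begin{prop}\label{prop:B}
In case {\upshape(B)} we have $\calO(b;\cdot)\preceq\calN$.
\end{prop}

\begin{proof}
We may assume that $\calN$ is bounded. Fix $Q$ and take $c,S_j,P_j$ from Lemma \ref{lem:nondeg}. The transposed lemma, applied to $P_j$, provides constants $c_j$ with $\Norm{\Phi_{P_j}}{\sigma}\Norm{(b-c_j)1_{P_j}}{w}\lesssim\calN(P_j)$. Hence
\[
\abs{P_j}^{-1}\Norm{(b-c_j)1_{P_j}}{w}\lesssim\sigma(P_j)^{-1/p'}\calN(P_j).
\]
Since $w(P_j)\lesssim w(S_j)$, we have
\[
\abs{c-c_j}\,\Norm{1_{P_j}}{w}\lesssim\Norm{(b-c)1_{S_j}}{w}+\Norm{(b-c_j)1_{P_j}}{w},
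\]
and so $\Norm{(b-c)1_{P_j}}{w}$ obeys the same bound. Now use $\Phi_Q^q\lesssim\sum_j\abs{P_j}^{-q}1_{P_j}$ and \eqref{eq:nondeg} to get
\[
\calI_{w,\sigma}(Q,c)\lesssim\calN(Q)+\sum_{j\ge0}\Big(\frac{\sigma(Q)}{\sigma(P_j)}\Big)^{1/p'}\calN(P_j)\lesssim\calN(Q)+\sum_{j\ge0}2^{-\eps j}\calN(P_j),
\]
the last step by reverse doubling. The hypotheses are symmetric, so $\calI_{\sigma,w}(Q,c')$ has a bound of the same form for some $c'$. We conclude by \eqref{eq:I} and Lemma \ref{lem:prec}.
\end{proof}

\begin{prop}\label{prop:C}
In case {\upshape(C)} we have $\calO(b;\cdot)\preceq\beta\lesssim\calN$. If also $\lambda^q\in A_q$, then $\beta\preceq\calO_\nu^\alpha(b;\cdot)\lesssim\beta$.
\end{prop}

\begin{proof}
Let $u=\mu^p$. The $A_p$ condition implies that $u$ and $\sigma$ are doubling, and that
\begin{equation}\label{eq:Ap}
u(P)^{1/p}\sigma(P)^{1/p'}\sim\abs{P},\qquad\Norm{\Phi_P}{\sigma}\sim u(P)^{-1/p}.
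\end{equation}
For the second relation, note that $1_P\lesssim\abs{P}\Phi_P\lesssim M1_P$ and that the maximal operator $M$ is bounded on $L^{p'}(\sigma)$. By H\"older's inequality and \eqref{eq:Ap},
\begin{equation}\label{eq:holder}
\ave{\abs{h}}_P\,\sigma(P)^{1/p'}\lesssim\Norm{h1_P}{\sigma}.
\end{equation}
With $h=b-c$, this shows that $\Norm{(b-\ave{b}_Q)1_Q}{\sigma}\lesssim\Norm{(b-c)1_Q}{\sigma}$. Thus $\beta\lesssim\calN$ by \eqref{eq:nondeg}.

Put $o(P)=\ave{\abs{b-\ave{b}_P}}_P$. From \eqref{eq:Ap}, \eqref{eq:holder} and $w(P)^{1/q}\lesssim\abs{P}\Norm{\Phi_P}{w}$ we obtain
\begin{equation}\label{eq:three}
\begin{gathered}
o(P)\Norm{\Phi_P}{w}\lesssim\frac{\beta(P)}{\sigma(P)^{1/p'}},\qquad
o(P)w(P)^{1/q}\lesssim\beta(P)u(P)^{1/p},\\
\frac{\Norm{(b-\ave{b}_P)1_P}{\sigma}}{\abs{P}}\lesssim\frac{\beta(P)}{w(P)^{1/q}}.
\end{gathered}
\end{equation}

We first estimate $\gamma(Q)=u(Q)^{-1/p}\Norm{(b-\ave{b}_Q)1_Q}{w}$. By Lebesgue's differentiation theorem,
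\begin{equation}\label{eq:tele}
\abs{b-\ave{b}_Q}1_Q\lesssim\sum_{j\ge0}\sum_{P\in\scrD_j(Q)}o(P)1_P\quad\text{almost everywhere}.
\end{equation}
Since $q/p>1$, reverse doubling gives $\sum_{P\in\scrD_j(Q)}u(P)^{q/p}\lesssim2^{-\eps j}u(Q)^{q/p}$. Together with \eqref{eq:three}, this implies
\[
\gamma(Q)\lesssim u(Q)^{-1/p}\sum_{j\ge0}\Big(\sum_{P\in\scrD_j(Q)}\beta(P)^qu(P)^{q/p}\Big)^{1/q}\lesssim\sum_{j\ge0}2^{-\eps j}\max_{P\in\scrD_j(Q)}\beta(P).
\]
So $\gamma\preceq\beta$ by Lemma \ref{lem:prec}.

Next we treat the tails. Let $Q_j=2^jQ$, and let $i\ge0$ be the least index with $x\in Q_i$. Then $\Phi_{Q_j}(x)\sim\abs{Q_i}^{-1}$ for $0\le j\le i$, and $\abs{\ave{b}_{Q_i}-\ave{b}_Q}\lesssim\sum_{j\le i}o(Q_j)$. Therefore
\[
\abs{b-\ave{b}_Q}\Phi_Q\lesssim\sum_{j\ge0}\Big(\frac{\abs{b-\ave{b}_{Q_j}}1_{Q_j}}{\abs{Q_j}}+o(Q_j)\Phi_{Q_j}\Big).
\]
Taking norms and using \eqref{eq:Ap} and \eqref{eq:three}, we find
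\[
\Norm{(b-\ave{b}_Q)\Phi_Q}{w}\lesssim\sum_{j\ge0}\frac{\gamma(Q_j)+\beta(Q_j)}{\sigma(Q_j)^{1/p'}},\qquad
\Norm{(b-\ave{b}_Q)\Phi_Q}{\sigma}\lesssim\sum_{j\ge0}\frac{\beta(Q_j)}{w(Q_j)^{1/q}}.
\]
The other two terms of \eqref{eq:I}, with $c=c'=\ave{b}_Q$, are $\beta(Q)$ and $\Norm{\Phi_Q}{\sigma}\Norm{(b-\ave{b}_Q)1_Q}{w}\sim\gamma(Q)$. By the reverse doubling of $\sigma$ and $w$,
\[
\calO(b;Q)\lesssim\sum_{j\ge0}2^{-\eps j}\big(\beta(Q_j)+\gamma(Q_j)\big).
\]
Hence $\calO(b;\cdot)\preceq\beta+\gamma\preceq\beta$.

Finally, let $\lambda^q\in A_q$ and $v=\lambda^{-q'}$. Then $v$ is doubling and, as in \eqref{eq:Ap}, $\Norm{\Phi_P}{w}\sim v(P)^{-1/q'}$. It is shown in \cite[Section 3]{HOS} that $\nu(P)^{1+\alpha/d}\sim u(P)^{1/p}v(P)^{1/q'}$. Thus
\[
\calO_\nu^\alpha(b;P)\sim o(P)\sigma(P)^{1/p'}v(P)^{-1/q'}\lesssim\beta(P),
\]
by the first bound of \eqref{eq:three}. Conversely, \eqref{eq:tele} and $p'/q'>1$ give
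\begin{align*}
\beta(Q)&\lesssim v(Q)^{-1/q'}\sum_{j\ge0}\Big(\sum_{P\in\scrD_j(Q)}\calO_\nu^\alpha(b;P)^{p'}v(P)^{p'/q'}\Big)^{1/p'}\\
&\lesssim\sum_{j\ge0}2^{-\eps j}\max_{P\in\scrD_j(Q)}\calO_\nu^\alpha(b;P),
\end{align*}
and Lemma \ref{lem:prec} applies once more.
\end{proof}

\subsection{Upper bound}
The following localization principle assumes neither positivity nor regularity of the kernel.

\begin{lem}\label{lem:loc}
Let $1<p<q<\infty$. Every elementary kernel $\kappa$ satisfies
\[
\Norm{\kappa}{\op}\lesssim_{d,p,q}\sup_{Q\in\scrD}\big(\Norm{\kappa1_{(3Q)^c\times Q}}{\op}+\Norm{\kappa1_{Q\times(3Q)^c}}{\op}\big).
\]
Consequently, every measurable kernel $\kappa$ satisfies
\begin{equation}\label{eq:positive}
\Norm{\abs{\kappa}}{\op}\lesssim_{d,p,q}\sup_{Q\in\scrD}\calO_\kappa(Q).
\end{equation}
\end{lem}

\begin{proof}
Denote the first supremum by $N$, and let $\theta=1/p+1/q'>1$. Given $f$ and $g$ with $\Norm{f}{L^p}=\Norm{g}{L^{q'}}=1$, define the probability measure
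\[
\tau(E)=\frac1\theta\int_E\Big(\frac{\abs{f}^p}{p}+\frac{\abs{g}^{q'}}{q'}\Big).
\]
By the weighted arithmetic--geometric mean inequality,
\begin{equation}\label{eq:amgm}
\Norm{f1_E}{L^p}\Norm{g1_E}{L^{q'}}\le\tau(E)^\theta.
\end{equation}

Define $a>0$ by $3^{d\theta}a^{\theta-1}=1/4$, and note that $a<3^{-d}$. Let $\rho(j)$ be the largest $\tau$-measure of a dyadic cube of side length $2^j$. Then $\rho(j)\le\rho(j+1)\le2^d\rho(j)$. Absolute continuity gives $\rho(j)\to0$ as $j\to-\infty$. Also $\rho(j)\ge2^{-d}\tau([-2^j,2^j)^d)>a$ for large $j$. Take the largest $j$ with $\rho(j)\le a$, and a dyadic cube $Q$ of side length $2^j$ with $t:=\tau(Q)=\rho(j)$. Then
\[
2^{-d}a<t\le a,\qquad\tau(3Q)\le3^dt,\qquad\tau(Q^c)=1-t.
\]

We split the kernel by means of the identity
\[
1=1_{\Gamma(Q)}+1_{3Q\times3Q}-1_{(3Q\setminus Q)\times(3Q\setminus Q)}+1_{Q^c\times Q^c}.
\]
By \eqref{eq:amgm} and the choice of $a$,
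\begin{align*}
\abs{\ave{T_\kappa f,g}}&\le N+\big(2(3^dt)^\theta+(1-t)^\theta\big)\Norm{\kappa}{\op}\\
&\le N+\big(\tfrac t2+1-t\big)\Norm{\kappa}{\op}\le N+(1-2^{-d-1}a)\Norm{\kappa}{\op}.
\end{align*}
Take the supremum over $f$ and $g$. Since $\Norm{\kappa}{\op}<\infty$, we obtain $\Norm{\kappa}{\op}\le2^{d+1}a^{-1}N$.

For \eqref{eq:positive}, apply this to $\min(\abs{\kappa},n)1_{\{\abs{x},\abs{y}\le n\}}$, bound the blocks by their mixed norms, and let $n\to\infty$.
\end{proof}

\begin{prop}\label{prop:upper}
For every CZO and all weights, $\Norm{U}{L^p\to L^q}\lesssim\sup_Q\calN(Q)$.
\end{prop}

\begin{proof}
Let $N=\sup_Q\calN(Q)<\infty$, let $k_{n,j}$ be as in Lemma \ref{lem:rep}, and let $Q\in\scrD$. If $\ell(Q)\ge2^{-j}$, then $\chi_j=1$ on $\Gamma(Q)$. Otherwise $Q$ lies in a dyadic cube $P$ of side length $2^{-j}$, and
\[
\chi_j1_{Q\times(3Q)^c}=1_{Q\times((3Q)^c\setminus P)},\qquad\chi_j1_{(3Q)^c\times Q}=1_{((3Q)^c\setminus P)\times Q}.
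\]
In either case, both blocks of $k_{n,j}$ are of the form considered in \eqref{eq:block}. Lemma \ref{lem:loc} gives $\Norm{k_{n,j}}{\op}\lesssim N$, uniformly in $n$ and $j$. By Lemma \ref{lem:rep} and duality, $\Norm{Uf}{L^q}\lesssim N\Norm{f}{L^p}$ whenever $f$ is bounded and vanishes outside some $G_n$.

If $f\in L^p$ and $f/\mu\in L^\infty_c$, this applies to each $f1_{G_n}$. By the weak $(1,1)$ bound for $T$, a subsequence of $U(f1_{G_n})$ converges to $Uf$ almost everywhere. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of the norm estimates in Theorems \ref{thm:main} and \ref{thm:second}]
Theorem \ref{thm:second}(a) is Proposition \ref{prop:upper} together with \eqref{eq:trivial}. For a factorable kernel, \eqref{eq:trivial}, \eqref{eq:positive} and Proposition \ref{prop:fact} give
\[
\sup_Q\calN(Q)\lesssim\Norm{\abs{k}}{\op}\lesssim\sup_Q\calO_k(Q)\lesssim\sup_Q\calN(Q),
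\]
which proves the norm equivalences in (b).

Let $m=1$. The size estimate for $K$ and \eqref{eq:trivial} give $\calN\lesssim\calO_k\lesssim\calO(b;\cdot)$, and the upper bound of Theorem \ref{thm:main} follows. In each of the cases (A), (B) and (C) we have
\begin{equation}\label{eq:all}
\calO(b;\cdot)\preceq\calN,
\end{equation}
by Propositions \ref{prop:fact}, \ref{prop:B} and \ref{prop:C}, respectively. This proves \eqref{eq:main1}. The Riesz kernels $K_i$ are factorable and $\sum_i\abs{K_i(x,y)}\sim\abs{x-y}^{-d}$. So Proposition \ref{prop:fact} gives \eqref{eq:all} for the Riesz vector as well, with $\calN$ summed over the components.
\end{proof}

\section{Compactness}

\subsection{Sufficiency}
We cut off a compact part of the kernel and apply \eqref{eq:positive} to the remainder.

\begin{prop}\label{prop:suff}
For every CZO and all weights, if $\sup_Q\calO_k(Q)<\infty$, then
\[
\Norm{\calC}{\ess}\lesssim\limsup_Q\calO_k(Q).
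\]
\end{prop}

\begin{proof}
The operators $U$ and $T_{\abs{k}}$ are bounded, by Proposition \ref{prop:upper}, \eqref{eq:trivial} and \eqref{eq:positive}. Dominated convergence in Lemma \ref{lem:rep}, followed by density, shows that $U=T_k$.

Let $Z_n=\{(x,y):\abs{x},\abs{y}\le n,\ \abs{x-y}\ge1/n\}$. This set is covered by finitely many $\Gamma(Q)$, so $\Norm{k1_{Z_n}}{q,p'}<\infty$. Finite sums of products $u(x)v(y)$ are dense in $L^q(L^{p'})$, and hence $T_{k1_{Z_n}}$ is compact. With $\kappa_n=k1_{Z_n^c}$, the bound \eqref{eq:positive} gives, for every $R$,
\[
\Norm{\calC}{\ess}\le\Norm{\abs{\kappa_n}}{\op}\lesssim\sup_{Q\notin\calQ_R}\calO_k(Q)+\max_{Q\in\scrD\cap\calQ_R}\calO_{\kappa_n}(Q).
\]
The maximum is over finitely many cubes, and for each of them $\calO_{\kappa_n}(Q)\to0$ by dominated convergence. Let first $n\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{Necessity}
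Here it is useful that $\Gamma(Q)$ omits $3Q\times3Q$: when $Q$ is small, large or distant, one of the sets $Q$ and $(3Q)^c$ is locally negligible.

\begin{prop}\label{prop:nec}
If $\calC:L^p_\mu\to L^q_\lambda$ is bounded, then $\limsup_Q\calN(Q)\le2\Norm{\calC}{\ess}$.
\end{prop}

\begin{proof}
Choose $Q_n\notin\calQ_n$ with $\calN(Q_n)\to\limsup_Q\calN(Q)$. After passing to a subsequence, one of three things happens: $\ell(Q_n)\to0$; or $\dist(Q_n,0)\to\infty$; or $\dist(Q_n,0)$ stays bounded and $\ell(Q_n)\to\infty$. Put $E_n=Q_n$ in the first two cases and $E_n=(3Q_n)^c$ in the third. Then $\abs{E_n\cap B}\to0$ for every ball $B$. So multiplication by $1_{E_n}$ tends to zero strongly on $L^q$ and on $L^{p'}$.

Let $V:L^p\to L^q$ be compact. Its adjoint is compact too, and strong convergence of a bounded sequence of operators is uniform on compact sets. Therefore $\|1_{E_n}V\|\to0$ and $\|V1_{E_n}\|=\|1_{E_n}V^*\|\to0$. Since
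\[
\calN(Q_n)\le2\|U-V\|+\|1_{E_n}V\|+\|V1_{E_n}\|,
\]
the claim follows on letting $n\to\infty$ and taking the infimum over $V$.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm:main} and \ref{thm:second}, and of Corollary \ref{cor:bloom}]
The essential norm estimate in Theorem \ref{thm:second}(b) follows from Propositions \ref{prop:suff}, \ref{prop:fact} and \ref{prop:nec}.

Let $m=1$ and $b\in\TBMO^{p,q}_{\mu,\lambda}$. Proposition \ref{prop:suff} gives $\Norm{[b,T]}{\ess}\lesssim\limsup_Q\calO(b;Q)$ for every CZO. When \eqref{eq:all} holds, Proposition \ref{prop:nec} gives the reverse inequality. A compact operator is bounded, so \eqref{eq:main2} follows from this and \eqref{eq:main1}.

In case (C) we have $\calO(b;\cdot)\preceq\beta\lesssim\calN\lesssim\calO(b;\cdot)$ by Proposition \ref{prop:C}. So $\beta$ and $\calO(b;\cdot)$ have comparable suprema and, when these are finite, comparable upper limits. By the same proposition, so do $\beta$ and $\calO_\nu^\alpha(b;\cdot)$ if $\lambda^q\in A_q$. This proves the corollary.
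\end{proof}

\appendix

\section{Failure on the diagonal}\label{sec:app}

The example below is modelled on the Cantor set construction of Lacey, Sawyer and Uriarte-Tuero \cite{LSU} for the Hilbert transform $H$. We normalize the kernel of $H$ to be $1/(x-y)$.

\begin{prop}
Let $d=1$, $p=q=2$ and $\mu=1$. There are a weight $\lambda$ with $\lambda^2\in A_\infty$ and functions $b_n\in L^\infty_c$ such that
\[
\sup_J\calO(b_n;J)\lesssim1,\qquad\Norm{[b_n,H]}{L^2\to L^2_\lambda}\gtrsim\sqrt n.
\]
\end{prop}

\begin{proof}
Let $\frC$ be the middle-thirds Cantor set, $\frC_n$ its $n$th stage, $s=\log2/\log3$ and $\delta=3^{-n}$. Put
\[
w=\lambda^2=\dist(\cdot,\frC)^{1-s},\qquad b=b_n=\delta^{(s-1)/2}1_{\frC_n},
\]
where $w$ is redefined to be $1$ on the null set $\frC$. Every interval $J$ contains a subinterval of comparable length on which $\dist(\cdot,\frC)\gtrsim\abs{J}+\dist(J,\frC)$. Hence $\Norm{w1_J}{L^\infty}\lesssim\ave{w}_J$, and so $w\in A_\infty$. Note that $\Norm{b}{L^2}=1$, that $b^2w\le1$ almost everywhere, and that $\int_Jb^2\lesssim\abs{J}^s$ when $\abs{J}\ge\delta$.

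We estimate the oscillation by \eqref{eq:I} with $c=c'=0$. From $b^2w\le1$ we get
\[
\Norm{b\Phi_J}{w}\Norm{1_J}{L^2}+\Norm{\Phi_J}{L^2}\Norm{b1_J}{w}\lesssim1.
\]
Let $\rho=\delta+\abs{J}+\dist(J,\frC)$. Then $w(x)\lesssim\rho^{1-s}+\abs{x-x_J}^{1-s}$, and thus $\Norm{\Phi_J}{w}^2\lesssim\rho^{1-s}/\abs{J}$. We claim that
\[
\Norm{b\Phi_J}{L^2}^2\lesssim\rho^{s-1}/\abs{J}.
\]
If $\rho\le10\delta$, this follows from $b^2\le\delta^{s-1}$. Otherwise $\abs{J}+\abs{x-x_J}\ge\rho-2\delta\gtrsim\rho$ on $\frC_n$, and summing over annuli gives $\Norm{b\Phi_J}{L^2}^2\lesssim\sum_{i\ge0}(2^i\rho)^{s-2}\lesssim\rho^{s-1}/\abs{J}$. Since $1_J\lesssim\abs{J}\Phi_J$, the two remaining terms of \eqref{eq:I} are at most a constant times $\abs{J}\Norm{\Phi_J}{w}\Norm{b\Phi_J}{L^2}\lesssim1$.

For the lower bound we apply the commutator to $b$ itself. Outside $\frC_n$,
\[
h(x):=[b,H]b(x)=-\int\frac{b(y)^2}{x-y}\ud y,\qquad h'(x)=\int\frac{b(y)^2}{(x-y)^2}\ud y.
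\]
For $1\le j\le n$, the set $\frC_n$ has $2^{j-1}$ gaps of length $3^{-j}$. Each is adjacent to an interval of the same length on which $b^2$ has integral $2^{-j}$. So $h'\gtrsim2^{-j}9^j$ on the gap. On its middle third $J$ we have $w\sim(2/3)^j$, and therefore
\[
\int_Jh^2w\gtrsim(2^{-j}9^j)^2\,\abs{J}^3\,(2/3)^j\sim2^{-j}.
\]
Summing over all the gaps gives $\Norm{h}{w}^2\gtrsim n$.
\end{proof}

\end{document}
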